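\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{observation}[definition]{Observation}

\begin{document}
\title{\bf\Large Coloring generalized Johnson graphs below the Tur\'an bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Johnson graph $G(n,r,s)$ has the $r$-subsets of an $n$-set as vertices, two of them being adjacent if they share exactly $s$ elements.
Frankl and F\"uredi proved that for $r\ge 2s+2$ and large $n$ the $r$-sets through a fixed $(s+1)$-set form a maximum independent set.
An optimal coloring by such sets uses $T(n,r,s+1)$ colors, where $T$ is the Tur\'an number.
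We show that this bound on the chromatic number is not asymptotically sharp: for all $s\ge 1$ and $2s+2\le r\le 3s+1$ it can be improved by a constant factor.

In the smallest case we prove that $0.12n^2\le \chi(G(n,4,1))\le 0.162n^2$ for large $n$.
The previous constants were $1/12$ and $1/6$.
\end{abstract}

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$, and let $\binom{V}{k}$ be the family of $k$-element subsets of $V$.
A $k$-graph is identified with its edge set, and small sets are often written without braces.
The parameters $r$ and $s$ are fixed in all asymptotic statements.

The generalized Johnson graph $G(n,r,s)$ has vertex set $\binom{[n]}{r}$, and $A,B$ are adjacent if $|A\cap B|=s$.
For $s=0$ this is the Kneser graph, whose chromatic number was found by Lov\'asz \cite{LO78}.
For $s\ge1$ these graphs were used by Frankl and Wilson \cite{FW81} to bound the chromatic number of Euclidean space.
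It is known that $\chi(G(n,3,1))\sim n^2/6$, see Balogh, Kostochka and Raigorodskii \cite{BKR13}.
More generally, Zakharov \cite{ZA20} proved that
$\chi(G(n,r,s))\le (1+o(1))\frac{(r-s-1)!}{(2r-2s-1)!}n^{r-s}$,
which is asymptotically sharp if $r\le 2s+1$ and $r-s$ is a prime power.

For $r\ge 2s+2$ the largest independent sets are of a different kind.
The star of an $(s+1)$-set $X$ is the family of all $r$-sets containing $X$.

\begin{theorem}[Frankl and F\"uredi \cite{FF85}]\label{THM-FF}
Let $r\ge 2s+2$ and let $n$ be sufficiently large.
Then the independence number of $G(n,r,s)$ is $\binom{n-s-1}{r-s-1}$, the size of a star.
\end{theorem}

A Tur\'an $(n,r,k)$-system is a $k$-graph on $[n]$ that has an edge inside every $r$-set, and the Tur\'an number $T(n,r,k)$ is the minimum size of such a system.
Double counting gives
\begin{align}\label{EQ-trivial}
T(n,r,k)\ge \binom{n}{k}\Big/\binom{r}{k} \quad\text{for } n\ge r.
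\end{align}
Katona, Nemetz and Simonovits \cite{KNS64} observed that $T(n,r,k)/\binom{n}{k}$ is nondecreasing in $n$. We denote its limit by $t(r,k)$.

The least number of stars covering $\binom{[n]}{r}$ is $T(n,r,s+1)$.
Together with Theorem \ref{THM-FF}, this shows that for $r\ge 2s+2$ and large $n$
\begin{align}\label{EQ-known}
\binom{n}{s+1}\Big/\binom{r}{s+1}\le \chi(G(n,r,s))\le T(n,r,s+1).
\end{align}
To our knowledge, neither side has been improved asymptotically in the literature for $s\ge1$.

The upper bound is a natural candidate for the truth.
If we join two $r$-sets whenever they share \emph{at most} $s$ elements, then we obtain the general Kneser graph.
By Theorem \ref{THM-FF} it has the same independence number as $G(n,r,s)$ in this range,
and its chromatic number is $(1+o(1))T(n,r,s+1)$ by the work of Frankl \cite{FR85} and of Frankl and F\"uredi \cite{FF86}.

\begin{problem}\label{PROB}
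Let $s\ge1$ and $r\ge 2s+2$. Is $\chi(G(n,r,s))=(1+o(1))T(n,r,s+1)$?
\end{problem}

Our main result gives a negative answer for every $s$.

\begin{theorem}\label{THM-main}
Let $s\ge 1$ and $2s+2\le r\le 3s+1$.
Then there exists $\epsilon=\epsilon(r,s)>0$ such that for all sufficiently large $n$
\[
\chi(G(n,r,s))\le (1-\epsilon)\,T(n,r,s+1).
\]
\end{theorem}

\textbf{Remark:} The proof needs neither the value of $t(r,s+1)$ nor the structure of optimal Tur\'an systems.
It starts from an arbitrary Tur\'an system and uses the overlaps between its stars to save colors.
The resulting $\epsilon$ is very small, and the argument says nothing about $r\ge 3s+2$.

\medskip
The first case of Problem \ref{PROB} is $(r,s)=(4,1)$, where the two sides of \eqref{EQ-known} are asymptotic to $n^2/12$ and $n^2/6$.
Here we improve both bounds explicitly.

\begin{theorem}\label{THM-41}
As $n\to\infty$,
\[
\left(\frac{29}{240}-o(1)\right)n^2\le \chi(G(n,4,1))\le \left(\frac{109}{676}+o(1)\right)n^2.
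\]
\end{theorem}

The lower bound uses the delta-system method, as developed by F\"uredi \cite{FU83} and by Frankl and F\"uredi \cite{FF85}, to describe the color classes.

Section 2 reduces upper bounds to a finite covering problem and gives the construction for Theorem \ref{THM-41}.
Section 3 contains lemmas on Tur\'an systems and on $4$-graphs without singleton intersections.
The proofs of both theorems are completed in Section 4.

\section{Constructions}
From now on $s\ge1$, $k=s+1$ and $r\ge 2k$.
All our colorings come from the following objects.

\begin{definition}
A labeling of $[m]$ is a map $\varphi\colon\binom{[m]}{s}\to\binom{[m]}{k}$.
It covers an $r$-set $A\subset[m]$ if there is a $k$-set $X\subset A$, called a core, such that $\varphi(Y)=X$ for every $s$-set $Y\subset A\setminus X$.
Let $L(m,r,s)$ be the least number of labelings that together cover all $r$-subsets of $[m]$.
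\end{definition}

A constant labeling covers a star, so $L(m,r,s)\le T(m,r,k)$.
In general, the sets covered by one labeling need not be independent in $G(m,r,s)$, because the core of one set may meet another set.
The next proposition removes such intersections by passing to a larger ground set.

\begin{proposition}\label{PROP-lift}
For every $m\ge r$,
\[
\limsup_{n\to\infty}\frac{\chi(G(n,r,s))}{n^k}\le \frac{L(m,r,s)}{m^k}+\frac1m.
\]
\end{proposition}
\begin{proof}
Fix $L=L(m,r,s)$ labelings that cover $\binom{[m]}{r}$.
Let $p=\binom{m}{k}$ and fix a bijection $\lambda\colon\binom{[m]}{k}\to\mathbb{Z}_p$.
Since $\chi(G(n,r,s))$ is nondecreasing in $n$, we may assume that $n=mph$ with $h\ge m$ and that the ground set is $[m]\times\mathbb{Z}_p\times[h]$.

Call a subset of the ground set degenerate if two of its elements agree in the first coordinate or in the third coordinate.
There are at most $\frac{n^2}{2}\left(\frac1m+\frac1h\right)\le n^2/m$ degenerate pairs, and hence at most $n^k/m$ degenerate $k$-sets.
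Color each degenerate $r$-set by one of its degenerate $k$-subsets.
Two sets that get the same color in this way share more than $s$ elements.

Now let $E$ be a nondegenerate $r$-set. Its first coordinates form an $r$-set $A\subset[m]$.
Choose one of our labelings $\varphi$ that covers $A$, and a core $X=\{x_1<\cdots<x_k\}$.
Let $(x_j,b_j,i_j)$ be the element of $E$ with first coordinate $x_j$, and give $E$ the color
\[
\bigl(\varphi,\ (b_1-\lambda(X),i_1),\ \ldots,\ (b_k-\lambda(X),i_k)\bigr).
\]
This uses at most $L(ph)^k=Ln^k/m^k$ further colors.

Suppose that $E'$ has the same color as $E$, and let $A'$ and $X'$ be its projection and its core.
If $X=X'$, then $E$ and $E'$ share the $k$ elements $(x_j,b_j,i_j)$.
Suppose that $X\ne X'$.
For each $j\in[k]$ both $E$ and $E'$ have exactly one element with third coordinate $i_j$.
These two elements are distinct, as their second coordinates differ by $\lambda(X)-\lambda(X')\neq0$.
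Therefore $E\cap E'$ projects injectively into $(A\setminus X)\cap(A'\setminus X')$.
The latter set has fewer than $s$ elements, since any $s$-subset $Y$ of it would satisfy $X=\varphi(Y)=X'$.
In both cases $|E\cap E'|\ne s$, so the coloring is proper.
\end{proof}

We now take $r=4$ and $s=1$, so that a labeling assigns a pair to each vertex.
Let $m=52q$ and partition $[m]$ into sets $R,W,W',B_1,B_2,C_1,C_2$ with
\[
|R|=8q,\qquad |W|=|W'|=4q,\qquad |B_1|=|B_2|=|C_1|=|C_2|=9q.
\]
Put $P=R\cup W\cup W'$, $B=B_1\cup B_2$ and $C=C_1\cup C_2$.
We use the following labelings.
\begin{itemize}
\item[(1)] The constant labeling with value $X$, for every pair $X$ inside one of $B_1,B_2,C_1,C_2$, and for every pair $X\subset P$ that is contained in neither $W$ nor $W'$.
\item[(2)] For every pair $X$ with one vertex in $B_1$ and one in $B_2$, the labeling with value $X$ outside $B\cup W$ and value $Q(X)$ on $B\cup W$.
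We choose the pairs $Q(X)$ so that they include all pairs inside $W$ and all pairs between $W$ and $C$.
This is possible because $\binom{4q}{2}+4q\cdot18q\le 81q^2$.
\item[(3)] The labelings defined as in (2) with the roles of $(B_1,B_2,W)$ and $(C_1,C_2,W')$ interchanged.
\end{itemize}
Their number is
\begin{align}\label{EQ-count}
2\binom{18q}{2}+\binom{16q}{2}-2\binom{4q}{2}\le 436q^2=\frac{109}{676}m^2.
\end{align}

\begin{proposition}\label{PROP-41}
These labelings cover every $4$-subset of $[m]$.
\end{proposition}
\begin{proof}
Let $A$ be a $4$-set that is not covered in (1).
Then $A$ has at most one vertex in each of $B_1,B_2,C_1,C_2$, and if $|A\cap P|\ge2$, then $A\cap P$ lies inside $W$ or inside $W'$.
In particular $A$ does not meet both $W$ and $W'$, so by symmetry we may assume that $A\cap W'=\emptyset$.

If $|A\cap C|=2$, then $A$ is covered in (3) with core $A\cap C$.
So let $|A\cap C|\le1$, which forces $A$ to meet $P$.
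If $A$ meets $R$, then it has one vertex in $R$, two in $B$ and one in $C$, and it is covered in (2) with core $A\cap B$.
Otherwise $A\subset B\cup C\cup W$ and $A$ meets $W$.
If $A$ meets $C$, let $Q\subset A$ be a pair between $W$ and $C$.
If not, then $|A\cap W|\ge2$, and we let $Q\subset A$ be a pair inside $W$.
In both cases $A\setminus Q\subset B\cup W$, so $A$ is covered in (2) with core $Q$.
\end{proof}

\section{Lemmas}
We begin with the lemma needed for Theorem \ref{THM-main}.
Let $\mathcal{T}$ be a Tur\'an $(m,r,k)$-system.
Order its edges by increasing sum of elements, breaking ties arbitrarily.
For $H\in\mathcal{T}$ and $Z\subset[m]$ put
\begin{align*}
N(H)&=\{u\in[m]\setminus H: H\cup\{u\}\text{ contains an edge of $\mathcal{T}$ that precedes }H\},\\
d(Z)&=|\{H\in\mathcal{T}: Z\subset N(H)\}|.
\end{align*}

\begin{observation}\label{OBS-first}
If $H$ is the first edge of $\mathcal{T}$ contained in an $r$-set $A$, then $A\cap N(H)=\emptyset$.
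\end{observation}

Thus the constant labeling with value $H$ may be changed on the $s$-sets that meet $N(H)$.
The following lemma shows that many edges lie inside many of the sets $N(H)$.

\begin{lemma}\label{LEM-popular}
There exists $c=c(r,k)>0$ such that the following holds for all sufficiently large $m$.
For every Tur\'an $(m,r,k)$-system $\mathcal{T}$ there is a set $U\subset[m]$ with $|U|\ge cm$ such that
every $U'\subset U$ with $|U'|\ge 1/c$ contains at least $c|U'|^k$ edges $X\in\mathcal{T}$ with $d(X)\ge cm^k$.
\end{lemma}
\begin{proof}
Below, $c_1,c_2,c_3$ are positive constants depending only on $r$ and $k$.
Group the edges according to their $k-1$ smallest elements.
The $i$-th edge $H$ of a group has $|N(H)|\ge i-1$, since $N(H)$ contains the largest element of each earlier edge of that group.
There are at most $m^{k-1}$ groups, and $|\mathcal{T}|=\Omega(m^k)$ by \eqref{EQ-trivial}.
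So by convexity
\[
\sum_{u\in[m]}d(\{u\})=\sum_{H\in\mathcal{T}}|N(H)|\ge c_1m^{k+1}.
\]
Let $U=\{u: d(\{u\})\ge c_1m^k/2\}$. Since $|\mathcal{T}|\le m^k$, we have $|U|\ge c_1m/2$.

Let $U'\subset U$ have size $w\ge 4r/c_1$.
Then $\sum_{H}|N(H)\cap U'|\ge c_1m^kw/2$, so at least $c_1m^k/4$ edges $H$ satisfy $|N(H)\cap U'|\ge c_1w/4\ge r$.
By \eqref{EQ-trivial}, for each such $H$ the set $N(H)\cap U'$ contains at least $c_2w^k$ edges.
Therefore
\[
\sum_{X\in\mathcal{T},\ X\subset U'}d(X)\ge c_3m^kw^k.
\]
This sum has at most $w^k$ terms, each at most $m^k$.
Hence at least $c_3w^k/2$ of the terms are at least $c_3m^k/2$, and any sufficiently small $c$ works.
\end{proof}

The remaining lemmas are for the lower bound in Theorem \ref{THM-41}.
A kernel of a $4$-graph $\mathcal{F}$ is a set $K$ for which there are five distinct edges of $\mathcal{F}$ whose pairwise intersections all equal $K$.
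We need the following special case of F\"uredi's theorem on homogeneous subfamilies.

\begin{theorem}[F\"uredi \cite{FU83}]\label{THM-Furedi}
There is an absolute constant $\gamma>0$ such that every $4$-graph $\mathcal{F}$ has a $4$-partite subgraph $\mathcal{F}^*$ with $|\mathcal{F}^*|\ge\gamma|\mathcal{F}|$ and the following properties.
\begin{itemize}
\item[(1)] If each edge is identified with $[4]$ through the four parts, then the family
$\mathcal{J}=\{A\cap A': A'\in\mathcal{F}^*,\ A'\ne A\}$ is the same for all $A\in\mathcal{F}^*$.
\item[(2)] $\mathcal{J}$ is closed under intersection.
\item[(3)] The intersection of any two distinct edges of $\mathcal{F}^*$ is a kernel of $\mathcal{F}^*$.
\end{itemize}
\end{theorem}

A flag $ab|u$ consists of an unordered pair $ab$ and a third vertex $u$, called its tip.
It is a flag of $\mathcal{F}$ if both $ab$ and $abu$ are kernels of $\mathcal{F}$.
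An edge of $\mathcal{F}$ has type I if it can be written as $abuv$, where $ab|u$ and $ab|v$ are flags of $\mathcal{F}$.
It has type II if it is the union of two kernels of size two.
The first part of the next lemma follows the analysis of intersection patterns in \cite{FF85}.

\begin{lemma}\label{LEM-class}
Let $\mathcal{F}$ be an independent set of $G(n,4,1)$.
\begin{itemize}
\item[(1)] All but at most $n/\gamma$ edges of $\mathcal{F}$ have type I or type II.
\item[(2)] If $\mathcal{F}$ has $f$ flags and $f'$ edges of type II, then $f+8f'/n\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be kernels, possibly equal.
One of the five edges defining $K$, say $A$, satisfies $A\cap K'=K\cap K'$.
One of the five edges defining $K'$, say $A'$, satisfies $A\cap A'=A\cap K'$.
Since $\mathcal{F}$ is independent, we obtain
\begin{align}\label{EQ-kernels}
|K\cap K'|\ne1.
\end{align}

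Suppose that (1) fails.
Apply Theorem \ref{THM-Furedi} to the edges of neither type to get $\mathcal{F}^*$ and $\mathcal{J}$ with $|\mathcal{F}^*|>n$.
For each $i\in[4]$ two edges of $\mathcal{F}^*$ agree in the $i$-th part, so there is a smallest $J_i\in\mathcal{J}$ containing $i$.
By \eqref{EQ-kernels}, $\mathcal{J}$ contains no singleton, so $|J_i|\in\{2,3\}$.
If all $J_i$ are pairs, then any two are equal or disjoint, and the edges of $\mathcal{F}^*$ have type II.
Otherwise we may assume that $J_3=\{1,2,3\}$.
The set $J_3\cap J_4\in\mathcal{J}$ is nonempty, and it is neither a singleton nor $J_3$, so it is a pair.
By the minimality of $J_3$ this pair is $\{1,2\}$.
Then $J_4=\{1,2,4\}$, and the edges of $\mathcal{F}^*$ have type I.
Both cases contradict the choice of $\mathcal{F}^*$.

For (2), note that by \eqref{EQ-kernels} the kernels of size two are pairwise disjoint. Let $p$ be their number.
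Distinct flags $ab|u$ and $a'b'|u$ cannot share a tip, as then $abu\cap a'b'u=\{u\}$.
Also, the tip of a flag $ab|u$ cannot lie in a kernel $uv$.
Indeed, $uv\cap ab=\{v\}$ if $v\in ab$, and $uv\cap abu=\{u\}$ otherwise.
Hence $f+2p\le n$. Since $f'\le p^2/2\le pn/4$, the result follows.
\end{proof}

Given a set $\mathcal{P}$ of flags on $[n]$, call a $4$-set good if it can be written as $abuv$ with $ab|u,\ ab|v\in\mathcal{P}$, and bad otherwise.

\begin{lemma}\label{LEM-flags}
Suppose that $|\mathcal{P}|=z\binom n3$ and that there are $\beta\binom n4$ bad sets.
Then $z+2\beta\ge \frac{29}{40}-O(1/n)$.
\end{lemma}
\begin{proof}
Let $(a,b,c,v)$ be a uniformly random sequence of four distinct vertices.
Let $j\in\{0,1,2,3\}$ be the number of flags in $\mathcal{P}$ with vertex set $abv$, so that $\mathbb{E}j=z$.
Call a triple empty if it carries no flag of $\mathcal{P}$, and let $\rho$ be the proportion of empty triples.

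Conditionally on $a$ and $b$, let $x$ be the probability that $abv$ is empty,
let $y$ be the average of the probabilities of the events $av|b\in\mathcal{P}$ and $bv|a\in\mathcal{P}$,
and let $e$ be the probability that both events hold.
Then $x+y\le1$ and $x+2y\le1+e$.
Moreover $\mathbb{E}x=\rho$, $\mathbb{E}y=z/3$, and
\[
2\,\mathbb{E}e=\frac23\,\mathbb{E}\binom j2\le \mathbb{E}\max\{j-1,0\}=z-1+\rho.
\]

Suppose that $abc$ is empty and $abcv$ is good.
The pair shared by the two flags that make $abcv$ good must contain $v$.
So at least two of the six flags $uv|u'$ with distinct $u,u'\in abc$ belong to $\mathcal{P}$.
By symmetry,
\[
\frac{\rho-\beta}{3}\le \mathbb{P}\bigl(abc\text{ is empty and }av|b\in\mathcal{P}\bigr)=\mathbb{E}(xy)+O(1/n).
\]
On the other hand, $9xy\le(2x+y)(x+2y)\le 2x+y+2e$.
Taking expectations gives $3(\rho-\beta)\le 2\rho+z/3+(z-1+\rho)+O(1/n)$, that is,
\begin{align}\label{EQ-z1}
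z\ge \frac34-\frac94\beta-O(1/n).
\end{align}

For a second inequality we use the counting behind de Caen's bound \cite{DC83} for $3$-graphs with at most two edges on any four vertices.
Let $i$ be the number of empty triples in $abcv$.
If $abcv$ is good, then $i\le2$ and $\binom i2\le i/2$. In any case $\binom i2\le i/2+4$.
Since $\mathbb{E}i=4\rho$ and $\mathbb{E}\binom i2=6\,\mathbb{E}x^2+O(1/n)$, we get $6\rho^2\le2\rho+4\beta+O(1/n)$.
As $\rho^2\ge\rho-1/4$, it follows that $\rho\le 3/8+\beta+O(1/n)$. Therefore
\begin{align}\label{EQ-z2}
z\ge1-\rho\ge\frac58-\beta-O(1/n).
\end{align}
Adding \eqref{EQ-z1} and \eqref{EQ-z2} with weights $4/5$ and $1/5$ proves the lemma.
\end{proof}

\section{Proofs}
We first prove the general upper bound.

\begin{proof}[Proof of Theorem \ref{THM-main}]
We will show that for all sufficiently large $m$
\begin{align}\label{EQ-goal}
L(m,r,s)\le T(m,r,k)-2m^{k-1}.
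\end{align}
To see that this suffices, fix one such $m$ and let $t=t(r,k)$.
Since $T(m,r,k)\le t\binom mk\le tm^k/k!$, Proposition \ref{PROP-lift} gives
\[
\limsup_{n\to\infty}\frac{\chi(G(n,r,s))}{n^k}\le\frac{t}{k!}-\frac1m,
\]
whereas $T(n,r,k)/n^k\to t/k!$.

Let $\mathcal{T}$ be a Tur\'an $(m,r,k)$-system of minimum size, and let $c$ and $U$ be given by Lemma \ref{LEM-popular}.
We will discard $2m^{k-1}$ edges and define one labeling for each remaining edge.
The stars of the discarded edges will be cut into pieces and placed in the labelings of a few other edges.
The sets displaced from those labelings will then be covered using the room provided by Observation \ref{OBS-first}.

Put $\ell=r-k$, $g=\ell+1$ and $M=\lceil(\log m)^2\rceil$.
Partition $[m]$ into sets $V_1,\ldots,V_M$ of sizes between $m/(2M)$ and $2m/M$ in such a way that $V_1\cup\cdots\cup V_g\subset U$.
For each $\tau\in\binom{[M]}{\ell}$ let $V_\tau=\bigcup_{i\in\tau}V_i$, and fix an index $j(\tau)\in[g]\setminus\tau$.
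As there are at most $M^\ell$ choices of $\tau$, we can find pairwise disjoint sets
\[
U_\tau\subset V_{j(\tau)}\quad\text{with}\quad |U_\tau|=\left\lfloor\frac{m}{2M^{g}}\right\rfloor.
\]
Note that $U_\tau\cap V_\tau=\emptyset$.

For large $m$ we have $c|U_\tau|^k\ge2m^{k-1}$.
So by Lemma \ref{LEM-popular} there is a family $\mathcal{X}_\tau\subset\mathcal{T}$ of exactly $2m^{k-1}$ edges $X\subset U_\tau$ with $d(X)\ge cm^k$.
These families are pairwise disjoint and have $o(m^k)$ edges in total.
By \eqref{EQ-trivial} we can choose a family $\mathcal{D}\subset\mathcal{T}$ of $2m^{k-1}$ further edges.
Fix a bijection $D_\tau\colon\mathcal{X}_\tau\to\mathcal{D}$ for each $\tau$, and let
\[
\mathcal{H}=\mathcal{T}\setminus\Bigl(\mathcal{D}\cup\bigcup_\tau\mathcal{X}_\tau\Bigr),
\qquad
\mathcal{Q}_\tau=\left\{Q\in\binom{[m]}{k}:Q\cap V_\tau\ne\emptyset\right\}.
\]

\begin{claim}\label{CLAIM-random}
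One can choose $j(H)\in[g]$ and $Q(H,\tau)\in\mathcal{Q}_\tau$, for all $H\in\mathcal{H}$ and all $\tau$, so that the following holds.
For every $\tau$, $X\in\mathcal{X}_\tau$ and $Q\in\mathcal{Q}_\tau$ there is $H\in\mathcal{H}$ with
\[
X\subset N(H),\qquad j(H)=j(\tau),\qquad Q(H,\tau)=Q.
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{CLAIM-random}]
Make all choices independently and uniformly at random, and fix $\tau$, $X$ and $Q$.
Since $|\mathcal{T}\setminus\mathcal{H}|=o(m^k)$, at least $cm^k/2$ edges $H\in\mathcal{H}$ satisfy $X\subset N(H)$.
Also $|\mathcal{Q}_\tau|\le|V_\tau|m^{k-1}\le2\ell m^k/M$.
Hence the probability that no suitable $H$ exists is at most
\[
\left(1-\frac{M}{2\ell gm^k}\right)^{cm^k/2}\le\exp\left(-\frac{cM}{4\ell g}\right)=o(m^{-2k}).
\]
As $X$ determines $\tau$, there are at most $m^{2k}$ triples $(\tau,X,Q)$, and the union bound proves the claim.
\end{proof}

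Fix such choices. For $H\in\mathcal{H}$ and an $s$-set $Y$, put $\varphi_H(Y)=Q(H,\tau)$ if there is a $\tau$ with
\begin{align}\label{EQ-rule}
j(\tau)=j(H),\qquad Y\subset U_\tau\cup V_\tau,\qquad Y\cap U_\tau\cap N(H)\ne\emptyset,
\end{align}
and put $\varphi_H(Y)=H$ otherwise.
This is well defined. Indeed, if $\tau$ satisfies \eqref{EQ-rule}, then $V_\tau\cap V_{j(H)}=\emptyset$, so $Y\cap V_{j(H)}$ is a nonempty subset of $U_\tau$.
The sets $U_\tau$ are pairwise disjoint, so $\tau$ is unique.

For $X\in\mathcal{X}_\tau$ put $\varphi_X(Y)=D_\tau(X)$ if $Y\subset V_\tau$, and $\varphi_X(Y)=X$ otherwise.
We have now defined one labeling for each edge of $\mathcal{T}\setminus\mathcal{D}$.

\begin{claim}\label{CLAIM-cover}
These labelings cover every $r$-subset of $[m]$.
\end{claim}
\begin{proof}[Proof of Claim \ref{CLAIM-cover}]
Let $A$ be an $r$-set and let $X$ be the first edge of $\mathcal{T}$ contained in $A$.

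Suppose that $X\in\mathcal{H}$.
By Observation \ref{OBS-first} no $s$-subset $Y$ of $A\setminus X$ meets $N(X)$.
So $\varphi_X(Y)=X$ for all such $Y$, and $\varphi_X$ covers $A$.

Suppose that $X\in\mathcal{D}$.
The set $A\setminus X$ has $\ell$ elements, so it lies in $V_\tau$ for some $\tau$.
Let $X'\in\mathcal{X}_\tau$ satisfy $D_\tau(X')=X$.
Then $\varphi_{X'}$ covers $A$ with core $X$.

Finally, suppose that $X\in\mathcal{X}_\tau$. Recall that $X\cap V_\tau=\emptyset$.
If $|A\cap V_\tau|\le s-1$, then no $s$-subset of $A$ lies in $V_\tau$, and $\varphi_X$ covers $A$ with core $X$.
So assume that $|A\cap V_\tau|\ge s$.
The hypothesis $2s+2\le r\le3s+1$ says that $0\le r-2k\le s-1$.
Choose $Z\subset A\cap V_\tau$ with $|Z|=r-2k$, and let $Q=A\setminus(X\cup Z)$.
Then $|Q|=k$ and $Q$ meets $V_\tau$, so $Q\in\mathcal{Q}_\tau$.
Let $H$ be given by Claim \ref{CLAIM-random} for $\tau$, $X$ and $Q$.
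Every $s$-subset $Y$ of $A\setminus Q=X\cup Z$ lies in $U_\tau\cup V_\tau$.
Since $|Z|<s$, it also meets $X$, and $X\subset U_\tau\cap N(H)$.
Thus \eqref{EQ-rule} holds and $\varphi_H(Y)=Q(H,\tau)=Q$.
Hence $\varphi_H$ covers $A$ with core $Q$.
\end{proof}

Since $|\mathcal{T}\setminus\mathcal{D}|=T(m,r,k)-2m^{k-1}$, Claim \ref{CLAIM-cover} gives \eqref{EQ-goal}, and the theorem follows.
\end{proof}

It remains to collect the estimates for $G(n,4,1)$.

\begin{proof}[Proof of Theorem \ref{THM-41}]
By \eqref{EQ-count} and Propositions \ref{PROP-lift} and \ref{PROP-41},
\[
\limsup_{n\to\infty}\frac{\chi(G(n,4,1))}{n^2}\le\frac{109}{676}+\frac{1}{52q}
\]
for every positive integer $q$. This proves the upper bound.

For the lower bound take a proper coloring with $\chi=\chi(G(n,4,1))\le n^2$ colors.
Let $\mathcal{P}$ consist of the flags of all color classes, and define $z$ and $\beta$ as in Lemma \ref{LEM-flags}.
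A $4$-set that has type I in its color class is good.
So by Lemma \ref{LEM-class}(1), all but at most $\chi n/\gamma=O(n^3)$ bad sets have type II in their color classes.
Summing Lemma \ref{LEM-class}(2) over all colors, we obtain
\[
\chi n\ge z\binom n3+\frac8n\left(\beta\binom n4-O(n^3)\right)=\frac{z+2\beta}{6}\,n^3-O(n^2).
\]
By Lemma \ref{LEM-flags}, $\chi\ge\frac{29}{240}n^2-O(n)$.
\end{proof}

\end{document}
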